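\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\codim}{codim}

\title{Partition Rank of Direct Sums in Order Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers proved that slice rank is additive under direct sums and asked whether partition rank is additive too. The two ranks agree up to order three. We prove that additivity fails already in order four, over every field and by an arbitrarily large amount. Every higher order follows formally from this case. We also show that in order four the failure is limited: adding a direct summand raises the partition rank by at least the geometric rank of that summand, or by at least its analytic rank over a finite field.
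\end{abstract}

\section{Introduction}

The rank of a block-diagonal matrix is the sum of the ranks of its blocks. Whether the same holds for a given notion of tensor rank is among the first questions about it, since additivity lets one prove lower bounds a block at a time. We study this question for \emph{partition rank}, the standard measure of algebraic structure for multilinear forms in extremal combinatorics and higher-order Fourier analysis. Our contributions are the following.
\begin{itemize}
\item Over every field we construct tensors $S,T$ of order four with $\PR(S\oplus T)<\PR(S)+\PR(T)$.
\item We deduce that partition rank is additive precisely in orders at most three, which answers a question of Gowers~\cite{Gow}.
\item In order four we prove a one-sided substitute for additivity, in terms of geometric and analytic rank.
\end{itemize}

\subsection{Partition rank}

A \emph{$d$-tensor} over a field $\FF$ is a multilinear form $T\colon V_1\times\dots\times V_d\to\FF$ on finite-dimensional spaces. We call its arguments \emph{modes}. A form of \emph{type} $J$ is a multilinear form in the modes belonging to $J$. The partition rank $\PR(T)$, introduced by Naslund~\cite{Nas}, is the least number of products $gh$ that sum to $T$, where in each product $g$ and $h$ have nonempty complementary types. Requiring a linear factor in every product gives Tao's slice rank $\SR(T)$~\cite{Tao}. The \emph{direct sum} $S\oplus T$ is the sum of $S$ and $T$ written in disjoint sets of variables. Clearly $\PR(S\oplus T)\le\PR(S)+\PR(T)$.

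\begin{example}
Order four is the first order in which products across different partitions can stand in for one another without any linear factor. For vectors in $\FF^3$, the Binet--Cauchy identity reads
\begin{equation}\label{eq:BC}
(x_1\times x_2)\cdot(x_3\times x_4)=(x_1\cdot x_3)(x_2\cdot x_4)-(x_1\cdot x_4)(x_2\cdot x_3).
\end{equation}
It trades three products across the partition $12|34$ for two products across the other partitions. Our construction exploits this trade.
\end{example}

\subsection{Overview: ranks of direct sums}

\paragraph{Tensor rank.}
Sch\"onhage~\cite{Sch} showed that border rank is not additive. Strassen's conjecture that tensor rank is additive was refuted by Shitov~\cite{Shi}. Shitov first adjoins slices to turn the question into one about rank modulo a given subspace, and our first step is modelled on his.

\paragraph{Slice rank and partition rank.}
Diagonal tensors have full slice rank~\cite{Tao} and full partition rank~\cite{Nas}. Gowers~\cite{Gow} proved that slice rank is additive in every order, and hence that partition rank is additive for $d\le3$. He asked about partition rank in general and guessed that the answer is no. Amanov and Yeliussizov~\cite{AY} studied the question for the intermediate odd partition rank. Baily and Danelon~\cite{BD} showed that adding a suitable single product in new variables raises partition rank by one, and that bounded partition rank is not a closed condition in order four.

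\paragraph{Geometric rank and analytic rank.}
Consider the variety of all $(x_2,\dots,x_d)$ with $T(\cdot,x_2,\dots,x_d)=0$. Its codimension over $\overline\FF$ is the geometric rank $\GR(T)$ of Kopparty, Moshkovitz and Zuiddam~\cite{KMZ}. If $\FF=\FF_q$ and its rational points have density $q^{-\rho}$, then $\rho$ is the analytic rank $\AR(T)$ of Gowers and Wolf~\cite{GW}. Both ranks are additive, and both are at most $\PR(T)$~\cite{KMZ,Lov}. Conversely, $\PR\le C_d\GR$ over algebraically closed fields, by Cohen and Moshkovitz~\cite{CM}, and $\PR\le C_d\AR$ over finite fields, by Chen and Ye~\cite{CY}. Over these fields partition rank is therefore additive up to a factor $C_d$.

\subsection{Our results}

\paragraph{Failure of additivity.}
Our main result is a counterexample in the smallest possible order (see Theorem~\ref{thm:pair}).

\begin{main}\label{main:four}
For every field and every positive integer $k$ there are $4$-tensors $S$ and $T$ with
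\[
\PR(S\oplus T)\le\PR(S)+\PR(T)-k.
\]
\end{main}

The tensors are explicit but very large. They contain sums $A\cdot B$ and $A'\cdot B'$ of $s$ products each, and we merge these by writing
\[
A\cdot B+A'\cdot B'=(A-A')\cdot(B-B')+A'\cdot B+A\cdot B'.
\]
Using \eqref{eq:BC}, we hide the last two terms inside products that $S$ needs anyway. This requires the factors of those products to satisfy linear syzygies. The difficulty is that in order four every linear syzygy lets one exchange some products for the same number of slices, and the new slices tend to destroy $A\cdot B$. The core of the proof is a system of bilinear forms with two independent linear syzygies, of which only one combination can be exploited in this way.

\paragraph{Geometric rank limits the failure.}
In the other direction we prove the following (see Theorem~\ref{thm:contract}).

\begin{main}\label{main:GR}
Let $S$ and $T$ be $4$-tensors over $\FF$. Then
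\[
\PR(S\oplus T)\ge\PR(S)+
\begin{cases}
\GR(T)&\text{if $\FF$ is infinite},\\
\AR(T)&\text{if $\FF$ is finite}.
\end{cases}
\]
\end{main}

Thus over an infinite field additivity does hold as soon as one of the two summands has equal partition rank and geometric rank. Combined with \cite{CM,CY}, the theorem also gives $\PR(S\oplus T)\ge\PR(S)+\PR(T)/C_4$ over finite and algebraically closed fields. In contrast to the earlier bound, nothing is lost on the summand $S$.

\subsection{Higher-order tensors}

There is a way to raise the order of a tensor that preserves partition rank and direct sums (Lemma~\ref{lem:lift}). Together with Gowers's theorem, it settles all orders.

\begin{main}\label{main:all}
Over any field, partition rank of $d$-tensors is additive under direct sums if and only if $d\le3$. For each $d\ge4$ the gap can be arbitrarily large.
\end{main}

\subsection*{Organization of this paper}

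Section~\ref{sec:relative} introduces partition rank relative to a list of forms, and Section~\ref{sec:gadget} builds the system of forms mentioned above. Section~\ref{sec:pair} defines $S$ and $T$ and decomposes their direct sum. The lower bounds for $T$ and $S$ are in Sections~\ref{sec:T} and~\ref{sec:S}. Section~\ref{sec:lift} treats higher orders, and Section~\ref{sec:GR} proves Theorem~\ref{main:GR}.

\section{Partition rank relative to a list of forms}\label{sec:relative}

In this section we show how to force prescribed bilinear forms into every decomposition of a $4$-tensor. Extending scalars cannot increase partition rank, so we prove lower bounds over $\KK=\overline\FF$.

\paragraph{Notation.}
A \emph{subspace} of $V=(V_1,\dots,V_4)$ is a tuple $U$ of subspaces $U_i\subseteq V_i$. Dimensions and codimensions are summed over the modes. A \emph{quadratic product} is a product of two bilinear forms of complementary types. It is \emph{straight} if the types are $12$ and $34$, and \emph{crossing} otherwise. Every term of a partition rank decomposition is a quadratic product or has a linear factor.

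Spans of bilinear forms are taken one type at a time, and their dimensions are summed over the types. For a list $\cF$ of bilinear forms, $\dim\cF|_U$ is the dimension of the span of their restrictions to $U$. We write $P\equiv Q\pmod\cF$ if $P-Q$ is a sum of products $fh$ with $f\in\cF$.

\begin{definition}
Let $P$ be a $4$-tensor on $V$ and $\cF$ a list of bilinear forms on $V$. A \emph{presentation} of $(P,\cF)$ consists of a subspace $U$, defined over $\KK$, and a congruence
\[
P|_U\equiv g_1h_1+\dots+g_mh_m\pmod{\cF|_U}
\]
with $m$ quadratic products. Its \emph{cost} is $\codim U+\dim\cF|_U+m$. The least cost is denoted by $\PR(P;\cF)$.
\end{definition}

\begin{theorem}\label{thm:force}
Let $\cF=(f_1,\dots,f_K)$. For each $k$, add new vector variables $z_k,z_k'\in\FF^D$ to the two modes that $f_k$ does not involve, and put
\[
P^{\cF}=P+\sum_{k=1}^K f_k\,(z_k\cdot z_k').
\]
If $D$ is large enough, then $\PR(P^\cF)\ge\PR(P;\cF)$.
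\end{theorem}

Behind this is the principle that forms of very high rank behave like new variables~\cite{AH,ESS}, which was applied to ranks of explicit forms in \cite{BBOV,BD}. We only need an elementary instance of it.

\begin{lemma}\label{lem:isolate}
Fix $m$ bilinear forms and a subspace $L$ of dimension $\ell$. Let $q_1,\dots,q_n$ be further bilinear forms, each restricted to a given pair of subspaces on which it has rank greater than $2m(\ell+2n)$. Then these subspaces contain pairs $(u_k,u_k')$ with $q_k(u_k,u_k')=1$ that are \emph{isolated}: the $m$ forms vanish whenever one argument is $u_k$ or $u_k'$ and the other lies in $L$ or belongs to a different pair.
\end{lemma}

\begin{proof}
Choose the pairs in turn. Each new vector has to satisfy at most $m(\ell+2n)$ linear equations, and each equation lowers the rank of $q_k$ by at most one.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:force}]
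Take a shortest decomposition of $P^\cF$. Its length is at most $\dim V_1+K$, whatever $D$ is. Let $U'$ be the common kernel of the linear factors, one from each term that has one, and let $U=U'\cap V$. The number of these terms is at least $\codim_VU$. On $U'$ only quadratic products remain. We collect those across a partition $J|J'$ as $g_J\cdot g_{J'}$, where $g_J$ and $g_{J'}$ take values in $\KK^n$.

Apply Lemma~\ref{lem:isolate} inside $U'$, with $L=U$, to the factors of the quadratic products. It gives isolated pairs $(u_k,u_k')$, supported on the variables $z_k,z_k'$, with $u_k\cdot u_k'=1$. If $f_k$ has type $J$, put $\omega_k=g_{J'}(u_k,u_k')$. Evaluating the decomposition on this pair and two vectors of $U$ gives
\[
f_k|_U=g_J|_U\cdot\omega_k.
\]
If $f_l$ has type $J'$, then evaluating on the pairs $k$ and $l$ gives $\omega_k\cdot\omega_l=0$.

Let $\Omega$ and $\Omega'$ be the spans of the $\omega_k$ for the types $J$ and $J'$. They are orthogonal, and $\dim\Omega+\dim\Omega'$ is at least the contribution of these two types to $\dim\cF|_U$. Choose a basis $(e_i)$ of $\KK^n$ adapted to $\Omega'\subseteq\Omega^\perp$, with dual basis $(e_i^*)$, and expand
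\[
g_J\cdot g_{J'}=\sum_i(g_J\cdot e_i^*)(e_i\cdot g_{J'}).
\]
On $U$, the terms with $e_i\in\Omega'$ or $e_i^*\in\Omega$ vanish modulo $\cF$. Only $n-\dim\Omega-\dim\Omega'$ terms remain. Since $P^\cF|_U=P|_U$, summing over the three partitions gives a presentation of cost at most $\PR(P^\cF)$.
\end{proof}

\section{A rigid system of bilinear forms}\label{sec:gadget}

We now construct bilinear forms that have linear syzygies but are expensive to kill by restriction. Write $[p,p']$ for the determinant of $p,p'\in\FF^2$. Fix an integer $b$ and let $a=7b$.

\begin{definition}
A \emph{gadget} occupies three modes, which we order cyclically. For $c\in[a]$ and $e\in[b]$ it has variables $p_i^c\in\FF^2$ and $r_i^e\in\FF$ in each mode $i$. For each ordered pair of modes $i\ne j$ it has variables $w_{ij}^{ce}\in\FF$ in the third mode. Its \emph{generators} are the forms $Z_i^c$ and the two coordinates of the $\FF^2$-valued forms $F_j^e$, where
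\[
Z_i^c=[p_{i+1}^c,p_{i+2}^c]+\sum_{j\ne i}\sum_e w_{ij}^{ce}r_j^e,
\qquad
F_j^e=\sum_{i\ne j}\sum_c w_{ij}^{ce}p_i^c.
\]
\end{definition}

Any three vectors in the plane satisfy $\sum_ip_i[p_{i+1},p_{i+2}]=0$, a relation also used in \cite{BD}. It gives the $\FF^2$-valued syzygy
\begin{equation}\label{eq:syz}
\sum_{i,c}p_i^cZ_i^c=\sum_{j,e}r_j^eF_j^e.
\end{equation}

Take several gadgets in disjoint variables, each on any three of the four modes. For a subspace $U$, let $\cK(U)$ be the space of linear combinations of generators that vanish on $U$. A \emph{standard subspace} $U^0$ is obtained by declaring some gadgets \emph{active}, choosing a line $\ell\subset\KK^2$ for each of them, and imposing $r_i^e=0$ and $p_i^c\in\ell$ on all its variables of these two kinds.

In an active gadget, all $Z_i^c$ vanish on $U^0$, and so does $F_j^e$ modulo $\ell$. These forms span $\cK(U^0)$, and every combination of generators outside their span has rank at least $b$ on $U^0$. To see this, look at the monomials $wr$ if the combination involves some $Z_i^c$ of an inactive gadget, and at the monomials $wp$ otherwise. In particular,
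\begin{equation}\label{eq:even}
\dim\cK(U^0)=\codim U^0=3(a+b)\cdot\#\{\text{active gadgets}\}.
\end{equation}
Up to a few extra equations, no other subspace comes close to this equality.

\begin{theorem}\label{thm:rigid}
Consider $G$ gadgets, let $t_0\ge0$ and $t_1=t_0+153G$, and assume $b>5t_1$. If $\codim U\le\dim\cK(U)+t_0$, then there is a standard subspace $U^0\supseteq U$ with $\cK(U)=\cK(U^0)$.
\end{theorem}

The proof passes to leading terms, as in Sawin and Tao~\cite{ST}, and uses the following covering lemma. Split the generators of a gadget into nine \emph{families}: $Z_i=(Z_i^c)_c$ and $F_{j,\epsilon}=(F_{j,\epsilon}^e)_e$, where $\epsilon\in\{1,2\}$ is the coordinate. Split the variables other than $w$ into nine \emph{columns}: $r_j=(r_j^e)_e$ and $p_{i,\epsilon}=(p_{i,\epsilon}^c)_c$. We \emph{attach} to $Z_i$ the columns $r_j$ with $j\ne i$, and to $F_{j,\epsilon}$ the columns $p_{i,\epsilon}$ with $i\ne j$.

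\begin{lemma}\label{lem:cover}
In one gadget, let $\sX$ be a set of variables and $\sY$ a set of generators such that every monomial of a member of $\sY$ contains a member of $\sX$. Let $\omega$ be the number of $w$-variables in $\sX$. Then there is $\sY'\subseteq\sY$ with $|\sY'|\ge|\sY|-153$ for which one of the following holds, where $x=|\sX|-\omega/2$:
\begin{enumerate}
\item[(A)] $\sY'=\emptyset$;
\item[(B)] $x\ge3(a+b)$, and $\sY'$ lies in the union of the families $Z_i$ and $F_{j,\epsilon}$ for a single $\epsilon$;
\item[(C)] $x\ge|\sY'|+b$.
\end{enumerate}
In every case $x\ge|\sY'|$.
\end{lemma}

\begin{proof}
Call a family \emph{large} if it has at least $18$ members in $\sY$, and let $\sY'$ consist of the members of $\sY$ in large families. We discard at most $9\cdot17=153$ generators. Each generator in a family and each variable in an attached column determine a monomial, and different choices involve different $w$-variables. So a column attached to a large family has at most $\omega/18$ variables outside $\sX$. Remove the $w$-variables from $\sX$ and add all these columns. The resulting set $\sX'$ has $|\sX'|\le x$.

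Let $P$ be the number of $p$-variables in $\sX'$ and $R$ the number of columns $r_j$ contained in $\sX'$. Let $z$ be the number of forms $Z_i^c$ in $\sY'$ and $\phi$ the number of large families $F_{j,\epsilon}$. Then
\[
x-|\sY'|\ge(P-z)+b(R-\phi).
\]
We have $P\ge z$. Indeed, for fixed $c$ the six monomials of the three determinants form a hexagon on the six $p$-variables. Covering one determinant takes two variables, and covering all of them takes three.

If there are large families $F_{j,\epsilon}$ for both values of $\epsilon$, then $P\ge4a$ and $x-|\sY'|\ge a-6b=b$, which is (C). Otherwise $\phi\le3$, and we distinguish two cases.

Suppose $R\le2$. Then at most one family $Z_i$ is large, so $z\le a$. If $\phi\ge1$, then $P\ge2a$ and (C) holds. If $\phi=0$ and $z>0$, then $R=2$ and (C) holds. If $\phi=z=0$, then (A) holds.

Suppose $R=3$. If $\phi\le2$, then (C) holds. If $\phi=3$, then $P\ge3a$ and (B) holds.
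\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:rigid}]
Assign real weights to the variables:
\[
p_{i,\epsilon}^c\mapsto\lambda_i^c+(-1)^\epsilon\eta,\qquad
r_j^e\mapsto\rho_j^e,\qquad
w_{ij}^{ce}\mapsto-\lambda_i^c-\rho_j^e.
\]
Each gadget has its own parameters. They are generic subject to $\sum_i\lambda_i^c=0$, and the $\rho_j^e$ are so negative that the $w$-variables are heavier than all others. The generators are homogeneous. Distinct variables have distinct weights, and so do distinct generators.

Let $\sX$ be the set of heaviest variables of the nonzero linear forms vanishing on $U$. Let $\sY$ be the set of heaviest generators occurring in the nonzero members of $\cK(U)$. Then $|\sX|=\codim U$ and $|\sY|=\dim\cK(U)$. Change basis by replacing each variable in $\sX$ with a linear form that vanishes on $U$ and has it as heaviest variable. A member of $\cK(U)$ is then a combination of products with at least one new factor. Taking the heaviest part shows that every monomial of a member of $\sY$ contains a member of $\sX$.

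Apply Lemma~\ref{lem:cover} to each gadget $\gamma$. The hypothesis gives
\[
\sum_\gamma\bigl(x_\gamma-|\sY'_\gamma|+\omega_\gamma/2\bigr)\le t_1.
\]
So (C) never occurs, and $\omega=\sum_\gamma\omega_\gamma\le2t_1$. Call a gadget active if (B) holds for it. Then $\sY$ misses at most $t_1$ members of each of the six families named in (B). Since the $w$-variables are heaviest, the $w$-parts of the linear forms vanishing on $U$ span a space of dimension $\omega$.

Fix an active gadget, with modes $i,j,k$ in any order. The coefficient vectors $\nu\in\KK^a$ of the family $Z_i$ in the members $f$ of $\cK(U)$ form a space of dimension at least $a-t_1>\omega$. For $u\in U_j$ the linear form $f(u,\cdot)$ vanishes on $U_k$, and its coefficient of $w_{ij}^{ce}$ is $\nu_cr_j^e(u)$. Hence all $r_j^e$ vanish on $U$.

Similarly, the coefficient vectors $\mu\in((\KK^2)^*)^b$ of $F_j$ in the members $f$ of $\cK(U)$ form a space $E$ of dimension at least $b-t_1>2\omega$. For $u\in U_i$, the coefficient of $w_{ij}^{ce}$ in $f(u,\cdot)$ is $\mu_e(p_i^c(u))$. So if $v$ is a value taken on $U$ by some $p_i^c$ or $p_k^c$, the map $\mu\mapsto(\mu_e(v))_e$ has rank at most $\omega$ on $E$. Two independent values would give $\dim E\le2\omega$. Therefore the values of all the $p$-variables of the gadget lie on one line.

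We have shown that $U$ lies in a standard subspace $U^0$ with these active gadgets. By \eqref{eq:even},
\[
\codim U\le|\sY|+t_0\le\sum_\gamma|\sY'_\gamma|+t_1\le\codim U^0+t_1.
\]
As $t_1<b$, a form of rank at least $b$ on $U^0$ cannot vanish on $U$. Hence $\cK(U)=\cK(U^0)$.
\end{proof}

\section{The two tensors and their direct sum}\label{sec:pair}

Theorem~\ref{main:four} follows from the next statement with $s=2k+8$.

\begin{theorem}\label{thm:pair}
For every field and every $s\ge5$ there are $4$-tensors $S,T$ and integers $K_S,K_T,M$ such that
\begin{enumerate}
\item[(i)] $\PR(S\oplus T)\le K_S+K_T+2M+s$,
\item[(ii)] $\PR(T)\ge K_T+s/2$,
\item[(iii)] $\PR(S)\ge K_S+2M+s-4$.
\end{enumerate}
\end{theorem}

Here we give the construction and prove (i).

\paragraph{Blocks.}
Take two disjoint sets $\cA$ and $\cB$ of \emph{blocks}. Each block is labelled by a three-element subset $\tau$ of $[s]$. Every label occurs $3s$ times in $\cA$ and $q+2s$ times in $\cB$, where
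\[
q=s+2|\cA|\,(2|\cA|+s).
\]
Put $M=|\cA|+|\cB|$. In a block with label $\tau$ we identify $\FF^3$ with $\FF^\tau\subseteq\FF^s$. The gadget size $b$ will be sufficiently large in terms of $s$.

\paragraph{The tensor $S$.}
A block $\beta\in\cB$ consists of two \emph{halves}, indexed by $o\in\{1,2\}$. Half $o$ consists of three gadgets on the modes $(o,3,4)$. Let $\iota_1,\iota_2,\iota_3\colon\FF^2\to\FF^3$ be the inclusions of the coordinate planes. For $j=3,4$, each half has an $\FF^3$-valued linear form
\[
\xi_j=\sum_{\alpha=1}^3\iota_\alpha\bigl(\text{$p_j^1$ of the $\alpha$-th gadget}\bigr).
\]
In each gadget we call $Z_3^1$ and $Z_4^1$ \emph{distinguished}. They have types $o4$ and $o3$. Put $H_{o4}=Z_3^1$ and $H_{o3}=-Z_4^1$, both taken in the first gadget of half $o$. Blocks in $\cA$ are defined in the same way after the exchange of modes $1\leftrightarrow3$, $2\leftrightarrow4$. We add a superscript $\beta$ when the block matters.

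Let $\widehat V$ be the space of all variables of the $6M$ gadgets. Let $V\subseteq\widehat V$ be the subspace on which, in every block, the two halves give the same forms $\xi_j$. It has codimension $6M$. The list $\cF_S$ consists of all generators that are not distinguished and, in every half, the differences between the distinguished generators of the second and third gadget and the corresponding ones of the first. Put $K_S=|\cF_S|$. On $\widehat V$, the list $\cF_S$ together with the $4M$ forms $H_{ij}^\beta$ is a basis of the span of all generators.

Define $\FF^s$-valued forms
\[
A=\sum_{\beta\in\cA}\xi_1^\beta\times\xi_2^\beta,\qquad
B=\sum_{\beta\in\cB}\xi_3^\beta\times\xi_4^\beta,
\]
and on $V$ define
\[
S_0=A\cdot B+\sum_{\beta\in\cA\cup\cB}\bigl(H_{13}^\beta H_{24}^\beta-H_{14}^\beta H_{23}^\beta\bigr).
\]
Finally let $S=S_0^{\cF_S}$, as in Theorem~\ref{thm:force}.

\paragraph{The tensor $T$.}
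For $\beta\in\cB$ take variables $\eta_1^\beta,\eta_2^\beta\in\FF^3$ in modes $1,2$. For $\beta\in\cA$ take variables $\eta_3^\beta,\eta_4^\beta\in\FF^3$ in modes $3,4$. We call the coordinates of $\eta_1^\beta\times\eta_2^\beta$ and of $\eta_3^\beta\times\eta_4^\beta$ \emph{minors}. Through the label of its block, each minor has an index in $[s]$. For each $i\in[s]$, pick one minor $A_i'$ of type $12$ and one minor $B_i'$ of type $34$ with index $i$. The list $\cF_T$ consists of the differences between each remaining minor and the picked one of the same type and index. Its length is $K_T=3M-2s$. Let $T_0=A'\cdot B'$ and $T=T_0^{\cF_T}$.

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:pair}(i)]
All congruences here are modulo $\cF_S\cup\cF_T$. Fix $\beta\in\cB$. Apply $\iota_\alpha$ to the syzygy \eqref{eq:syz} of the $\alpha$-th gadget in half $o$, and sum over $\alpha$. This gives
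\[
\xi_3H_{o4}\equiv\xi_4H_{o3}\qquad(o=1,2).
\]
Together with \eqref{eq:BC} it implies
\begin{multline*}
(H_{13}+\eta_1\cdot\xi_3)(H_{24}+\eta_2\cdot\xi_4)-(H_{14}+\eta_1\cdot\xi_4)(H_{23}+\eta_2\cdot\xi_3)\\
\equiv H_{13}H_{24}-H_{14}H_{23}+(\eta_1\times\eta_2)\cdot(\xi_3\times\xi_4).
\end{multline*}
Summed over $\beta\in\cB$, the last term is congruent to $A'\cdot B$. In the same way, the blocks of $\cA$ produce $A\cdot B'$. Adding $(A-A')\cdot(B-B')$, we find that $S_0+T_0$ is congruent to a sum of $2M+s$ quadratic products. The difference between $S\oplus T$ and this sum needs one more product for each member of $\cF_S\cup\cF_T$.
\end{proof}

\section{The partition rank of $T$}\label{sec:T}

The lower bound for $T$ rests on the fact that a linear equation costs the cross product at most one dimension of its image.

\begin{lemma}\label{lem:cross}
Let $U_1,U_2\subseteq(\KK^3)^N$ have total codimension $c$. Then the blockwise cross product $U_1\times U_2\to(\KK^3)^N$ has a derivative of rank at least $3N-c$ at some point. In particular, its coordinates span a space of dimension at least $3N-c$.
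\end{lemma}

\begin{proof}
Scaling the $n$-th block by $\lambda^n$ in both arguments does not change the maximal rank of the derivative. As $\lambda\to0$, the subspaces tend to direct sums of subspaces of the blocks, and the maximal rank can only drop in the limit. So we may assume $N=1$. For $c=0$ the rank at $(e_1,e_2)$ is $3$. For $c=1$, one subspace is $\KK^3$ and the other is nonzero, so the rank is at least $2$. For $c=2$ the cross product does not vanish identically on $U_1\times U_2$.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:pair}(ii)]
By Theorem~\ref{thm:force} it suffices to bound the cost of a presentation of $(T_0,\cF_T)$. Suppose it has $m_0$ straight and $m_1$ crossing products. Write $\codim U=c_{12}+c_{34}$ and $\dim\cF_T|_U=k_{12}+k_{34}$, according to the modes involved. Lemma~\ref{lem:cross} gives $k_{12}+s\ge3|\cB|-c_{12}$ and $k_{34}+s\ge3|\cA|-c_{34}$, so
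\begin{equation}\label{eq:T1}
\codim U+\dim\cF_T|_U\ge K_T.
\end{equation}

Choose $(u_3,u_4)\in U_3\times U_4$ at which the minors of type $34$ have a derivative of rank at least $3|\cA|-c_{34}$. Consider the directions in which the members of $\cF_T$ of type $34$ have derivative zero. The derivatives of $B'$ in these directions form a space $C\subseteq\KK^s$ with
\[
\dim C\ge3|\cA|-c_{34}-k_{34}.
\]
Substituting $u_3$ and $u_4$ turns the two factors of a crossing product into linear forms. Let $U_1'\times U_2'\subseteq U_1\times U_2$ be the common kernel of these $2m_1$ forms.

Differentiate the presentation at $(u_3,u_4)$ in the above directions and restrict to $U_1'\times U_2'$. The crossing products disappear. So for every $v\in C$, the form $v\cdot A'$ lies in the span of the members of $\cF_T$ of type $12$ and $m_0$ further fixed forms. Applying Lemma~\ref{lem:cross} to $U_1'\times U_2'$, we get
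\[
3|\cB|-c_{12}-2m_1\le k_{12}+m_0+s-\dim C.
\]
Hence $\codim U+\dim\cF_T|_U+m_0+2m_1\ge3M-s=K_T+s$. Averaging this with \eqref{eq:T1} shows that the cost is at least $K_T+s/2$.
\end{proof}

\section{The partition rank of $S$}\label{sec:S}

By Theorem~\ref{thm:force}, it remains to rule out a presentation of $(S_0,\cF_S)$ of cost less than $K_S+2M+s-4$. Throughout this section we fix such a presentation. Let $m_{12},m_{13},m_{14}$ be its numbers of products across $12|34$, $13|24$, $14|23$, and let $m$ be their sum. With $\Delta=\codim_VU+\dim\cF_S|_U-K_S$, our assumption is
\begin{equation}\label{eq:assume}
\Delta+m<2M+s-4.
\end{equation}
We first describe $U$, then the crossing products, and finally show that there are too few straight products.

\subsection{The subspace}

Since $\dim\cK(U)\ge K_S-\dim\cF_S|_U$, we have
\[
\codim_{\widehat V}U-\dim\cK(U)\le6M+\Delta\le8M+s.
\]
Theorem~\ref{thm:rigid} therefore gives a standard subspace $U^0\supseteq U$ with $\cK(U)=\cK(U^0)$. Let $t$ be the codimension of $U$ in $U^0\cap V$.

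Call a half \emph{active} if it contains an active gadget, and let $n_\beta$ be the number of active halves of $\beta$. On $U^0$, the two forms $\xi_j$ of a half have the same image in $\KK^3$. Denote the images for the two halves of $\beta$ by $\Xi_\beta$ and $\Xi'_\beta$. No line lies in all three coordinate planes, so three lines, one from each plane, span at least a plane. In particular $\Xi_\beta$ and $\Xi_\beta'$ have dimension at least two. An inactive half has image $\KK^3$.

A block is \emph{intact} if $n_\beta=0$. It is \emph{bad} if $n_\beta=2$ and $\Xi_\beta+\Xi'_\beta=\KK^3$, and \emph{good} if it is not bad. Let $I$ and $J$ be the numbers of intact and bad blocks.

\begin{lemma}\label{lem:account}
We have $\Delta=t+2(M-I)+2J$.
\end{lemma}

\begin{proof}
Modulo the span of $\cF_S$, the space $\cK(U^0)$ is spanned by the two forms $H_{ij}$ of each active half. By \eqref{eq:even},
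\[
K_S-\dim\cF_S|_U=\codim_{\widehat V}U^0-2\sum_\beta n_\beta.
\]
The equations that define $V$ have rank $2\sum_\beta\dim(\Xi_\beta+\Xi'_\beta)$ on $U^0$. Hence
\[
\codim_VU=t+\codim_{\widehat V}U^0+2\sum_\beta\dim(\Xi_\beta+\Xi'_\beta)-6M.
\]
So $\Delta-t$ is the sum over $\beta$ of $2n_\beta+2\dim(\Xi_\beta+\Xi'_\beta)-6$. This number is $0$ for intact blocks, $4$ for bad blocks and $2$ for the others.
\end{proof}

In particular $t$ and $m$ are less than $2M+s$, a bound independent of $b$. Inequality \eqref{eq:assume} becomes
\begin{equation}\label{eq:budget}
t+2J+(m_{13}-I)+(m_{14}-I)+m_{12}<s-4.
\end{equation}

Next we choose a small subspace on which to test the presentation. Let $\beta$ be good. Each of its active gadgets comes with a line. We can choose lines in its other gadgets so that the spans in $\KK^3$ of the three lines of each half have a plane $\Pi_\beta$ in common. If some half is inactive, let its lines span $\KK^3$ and choose any remaining lines arbitrarily. If both halves are active, then $\Xi_\beta=\Xi_\beta'$ is a plane and any choice works.

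For each of the two modes $j$ in which $\beta$ has a form $\xi_j$, choose a plane $L_j^\beta\subseteq U^0_j\cap V_j$ that $\xi_j^\beta$ maps onto $\Pi_\beta$. We take it to consist of vectors supported on the variables $p_j^1$ of $\beta$, with values in the chosen lines. Put $L_j=\bigoplus_\beta L_j^\beta$, the sum being over the good blocks of $\cA$ for $j=1,2$ and over those of $\cB$ for $j=3,4$. All generators vanish on $L$. So $\cF_S$ vanishes on $L$, and $S_0=A\cdot B$ there.

\subsection{The crossing products}

\begin{lemma}\label{lem:crossing}
We have $m_{13}\ge I$ and $m_{14}\ge I$. Moreover, the sum of the crossing products can be rewritten as a sum of at most $2|\cA|+s$ \emph{extra} crossing products and two crossing products for each intact $\beta\in\cB$. The two products for $\beta$ vanish at $(x_1,\dots,x_4)\in L\cap U$ unless both $x_3$ and $x_4$ have a nonzero component in $\beta$.
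\end{lemma}

\begin{proof}
Let $\beta$ be intact and consider one of its forms $H_{ij}$. It is $\pm Z_k^1$, where $k$ is the third mode of the relevant half. Take the vectors in mode $i$ supported on the variables $r_i^e$ of this half, and the vectors in mode $j$ supported on its variables $w_{ki}^{1e}$. In both cases require the coordinates in the three gadgets to agree. We obtain two $b$-dimensional subspaces of $U^0\cap V$ on which $H_{ij}$ is nondegenerate, while $\cF_S$ and all $\xi$ vanish. On their intersections with $U$, the rank of $H_{ij}$ is at least $b-t$.

Write the products across $13|24$ as $g\cdot h$, where $g$ has type $13$ and $h$ has type $24$, with values in $\KK^{m_{13}}$. Since $b$ is large, Lemma~\ref{lem:isolate} applies to the $2m$ factors of the presentation and the subspace $L\cap U$. For the intact blocks it gives isolated pairs $(u_1^\beta,u_3^\beta)$ and $(u_2^\beta,u_4^\beta)$ in the subspaces just described, on which $H_{13}^\beta$ and $H_{24}^\beta$ take the value $1$.

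Different pairs are supported on different halves. So no generator is nonzero on two vectors from different pairs. Evaluating the presentation at $(u_1^\beta,u_2^\gamma,u_3^\beta,u_4^\gamma)$ therefore gives
\[
g(u_1^\beta,u_3^\beta)\cdot h(u_2^\gamma,u_4^\gamma)=\delta_{\beta\gamma}.
\]
It follows that $m_{13}\ge I$. Extending these vectors to dual bases, we can write $g\cdot h$ as $\sum_\beta g^\beta h^\beta$ plus $m_{13}-I$ further products, where
\[
g^\beta=g\cdot h(u_2^\beta,u_4^\beta),\qquad h^\beta=g(u_1^\beta,u_3^\beta)\cdot h.
\]

Now let $\beta\in\cB$ be intact, and let $x_1,x_3$ be vectors of $L\cap U$ such that $x_3$ has no component in $\beta$. Evaluate at $(x_1,u_2^\beta,x_3,u_4^\beta)$. Here $x_1$ is supported on $\cA$ and $x_3$ on $\cB\setminus\{\beta\}$. So a generator can be nonzero only on $(u_2^\beta,u_4^\beta)$, where $\cF_S$ vanishes. Also $S_0$ vanishes at this point. By isolation we get $g^\beta(x_1,x_3)=0$. In the same way, $h^\beta(x_2,x_4)=0$ when $x_4$ has no component in $\beta$.

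The partition $14|23$ is treated identically, using $H_{14}$ and $H_{23}$. We call extra the further products and the products belonging to blocks of $\cA$. By \eqref{eq:budget} there are at most $s+2|\cA|$ of them.
\end{proof}

All five summands in \eqref{eq:budget} are thus nonnegative. In particular $t<s$, $J<s$ and $m_{12}\le s-5$.

\subsection{The straight products}

Let $\Gamma$ be the span of the factors of type $12$ of the straight products, restricted to $L\cap U$. Then $\dim\Gamma\le s-5$.

\begin{lemma}\label{lem:straight}
For every label $\tau$ there is a nonzero $v_\tau\in\KK^\tau\subseteq\KK^s$ such that, on $L\cap U$, the form $v_\tau\cdot A$ is the sum of a member of $\Gamma$ and a form of rank at most two.
\end{lemma}

\begin{proof}
Every extra product has a factor that involves mode $3$. Let $L_3'$ consist of the $x_3\in L_3\cap U_3$ at which all these factors vanish, for all choices of the other argument in $L\cap U$. Since $L_1$ and $L_2$ have dimension at most $2|\cA|$, the codimension of $L_3'$ in $L_3$ is at most $q$. So there is a set $\cP$ of at most $q$ good blocks with
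\[
L_3=L_3'+\bigoplus_{\gamma\in\cP}L_3^\gamma.
\]

At least $s$ good blocks of $\cB\setminus\cP$ have label $\tau$. As $t<s$, some nonzero $x_4\in L_4\cap U_4$ is supported on them. Let $\beta$ be a block in which $x_4$ is nonzero. Choose a vector of $L_3^\beta$ whose image in $\Pi_\beta$ is independent of $\xi_4^\beta(x_4)$. Add to it a vector supported on $\cP$ so that the sum $x_3$ lies in $L_3'$.

The supports of $x_3$ and $x_4$ meet only in $\beta$. Hence
\[
v_\tau=B(x_3,x_4)=\xi_3^\beta(x_3)\times\xi_4^\beta(x_4)
\]
is a nonzero vector of $\KK^\tau$. Substitute $x_3$ and $x_4$ in the presentation and restrict modes $1,2$ to $L\cap U$. The left side becomes $v_\tau\cdot A$, and the multiples of $\cF_S$ vanish. The straight products give a member of $\Gamma$. By Lemma~\ref{lem:crossing}, at most two crossing products survive, and each becomes a form of rank at most one.
\end{proof}

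\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:pair}(iii)]
Every three-dimensional subspace of $\KK^s$ projects isomorphically onto some $\KK^\tau$, and is then not orthogonal to $v_\tau$. So we can select $s-2$ independent vectors among the $v_\tau$. Since $\dim\Gamma\le s-5$, their span contains a three-dimensional subspace $\Lambda$ of combinations in which the members of $\Gamma$ from Lemma~\ref{lem:straight} cancel. For every $v\in\Lambda$, the form $v\cdot A$ has rank at most $2(s-2)$ on $L\cap U$.

Choose $\tau$ such that $\Lambda$ projects onto $\KK^\tau$. At least $2s$ good blocks $\beta\in\cA$ have this label. On $L_1\times L_2$ the form $v\cdot A$ is block diagonal. Its block $\beta$ has rank two unless $v$ is orthogonal to the line spanned by the cross products of vectors in $\Pi_\beta$. Because $\KK$ is infinite, some $v\in\Lambda$ avoids all these conditions. For this $v$ the rank is at least $4s$ on $L$, and at least $4s-t>3s$ on $L\cap U$. This contradiction completes the proof.
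\end{proof}

\section{From order four to every higher order}\label{sec:lift}

Let $P$ be a $d$-tensor whose last mode is $\FF^n$. For $z=(z_i)$ and $z'=(z'_i)$ in $(\FF^D)^n$, define
\[
P^+(x_1,\dots,x_{d-1},z,z')=P\bigl(x_1,\dots,x_{d-1},(z_1\cdot z_1',\dots,z_n\cdot z_n')\bigr).
\]

\begin{lemma}\label{lem:lift}
If $D$ is large enough, then $\PR(P^+)=\PR(P)$.
\end{lemma}

\begin{proof}
Substitution gives $\PR(P^+)\le\PR(P)$. Take a shortest decomposition of $P^+$ and consider the terms in which $z$ and $z'$ lie in different factors. Asking that their factors containing $z$ vanish identically at $z=u$ imposes a number of linear equations on $u$ that is bounded independently of $D$. So for each $i$ there is a nonzero solution $u_i$ supported on the $i$-th copy of $\FF^D$. Choose $u_i'$ in the same copy with $u_i\cdot u_i'=1$. Then
\[
P(x_1,\dots,x_d)=\sum_i(x_d)_i\,P^+(x_1,\dots,x_{d-1},u_i,u_i').
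\]
Applied term by term, this operation kills the terms under consideration and turns every other term into a single product.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{main:all}]
For $d\le3$, partition rank is slice rank, which is additive~\cite{Gow}. Since $(S\oplus T)^+=S^+\oplus T^+$, Lemma~\ref{lem:lift} carries Theorem~\ref{main:four} from each order to the next.
\end{proof}

\section{A direct summand contributes at least its geometric rank}\label{sec:GR}

We deduce Theorem~\ref{main:GR} from a statement about the $3$-tensors $T_y=T(\cdot,\cdot,\cdot,y)$. The proof combines Tao's contraction of one mode~\cite{Tao} with Gowers's device of intersecting in some modes and projecting in the others~\cite{Gow}.

\begin{theorem}\label{thm:contract}
Let $S$ and $T$ be $4$-tensors on $X$ and $Y$ over any field. There is a subspace $Y_4'\subseteq Y_4$ such that, for every $y\in Y_4'$,
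\[
\PR(S\oplus T)\ge\PR(S)+\codim Y_4'+\SR(T_y).
\]
\end{theorem}

\begin{proof}
Take a shortest decomposition of $P=S\oplus T$. As in Section~\ref{sec:relative}, it gives subspaces $U_j\subseteq X_j\oplus Y_j$ and an expression
\[
P|_U=\sum_{j=1}^3g_j\cdot h_j,\qquad\codim U+m_1+m_2+m_3\le\PR(P),
\]
where $h_j$ has type $j4$, $g_j$ has the complementary type, and both take values in $\FF^{m_j}$. Let $Y_4'=U_4\cap Y_4$, and let $X_4'$ be the projection of $U_4$ to $X_4$.

Fix $y\in Y_4'$. For $j\le3$, let $N_j\subseteq U_j$ and $E_j\subseteq\FF^{m_j}$ be the kernel and image of $h_j(\cdot,y)$. Let $X_j'=N_j\cap X_j$, and let $Y_j'$ be the projection of $N_j$ to $Y_j$. Taking codimensions in $X_j$ and $Y_j$, we have
\begin{equation}\label{eq:split}
\sum_{j=1}^4\bigl(\codim X_j'+\codim Y_j'\bigr)=\codim U+\sum_{j=1}^3\dim E_j.
\end{equation}
The form $P(\cdot,\cdot,\cdot,y)$ vanishes on $N_1\times N_2\times N_3$. Hence $T_y$ vanishes on $Y_1'\times Y_2'\times Y_3'$, and
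\[
\SR(T_y)\le\sum_{j=1}^3\codim Y_j'.
\]

For $u\in U_1$, $x_2\in X_2'$ and $x_3\in X_3'$ we have
\[
0=P(u,x_2,x_3,y)=g_1(x_2,x_3)\cdot h_1(u,y).
\]
So $g_1$ takes values in $E_1^\perp$ on $X_2'\times X_3'$, and likewise for $g_2$ and $g_3$. On $X_1'\times X_2'\times X_3'\times U_4$, the tensor $P$ is therefore a sum of $\sum_j(m_j-\dim E_j)$ products. Composing with a linear section $X_4'\to U_4$ turns this restriction into $S|_{X'}$. Thus
\[
\PR(S)\le\sum_{j=1}^4\codim X_j'+\sum_{j=1}^3(m_j-\dim E_j).
\]
Adding the two bounds and using \eqref{eq:split} proves the claim.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{main:GR}]
Let $c=\codim Y_4'$ and $\sigma=\max_{y\in Y_4'}\SR(T_y)$.

Suppose that $\FF$ is infinite. For $3$-tensors we have $\GR\le\SR$, and the condition $\GR\le\sigma$ is Zariski closed \cite[Theorem~4.1 and Lemma~5.3]{KMZ}. Since $Y_4'$ is dense in $Y_4'\otimes\KK$, it follows that $\GR(T_y)\le\sigma$ for all $y\in Y_4'\otimes\KK$. So the variety $\{(y_2,y_3,y):T(\cdot,y_2,y_3,y)=0\}$ has fibres of codimension at most $\sigma$ over a subspace of codimension $c$. Hence $\GR(T)\le c+\sigma$.

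Suppose that $\FF$ is finite. We have $\AR(T_y)\le\SR(T_y)$ \cite[Theorem~1.7]{Lov}. So the rational points of the same variety have density at least $|\FF|^{-c-\sigma}$, and $\AR(T)\le c+\sigma$.

In both cases Theorem~\ref{thm:contract} finishes the proof.
\end{proof}

\section{Open problems}

Our results leave several quantitative questions.
\begin{itemize}
\item The saving in Theorem~\ref{main:four} is unbounded, but it is a very small fraction of the ranks. Over finite and algebraically closed fields, Theorem~\ref{main:GR} bounds the ratio $(\PR(S\oplus T)-\PR(S))/\PR(T)$ away from zero in order four. What is its infimum?
\item Our two summands play different roles. Is there a $4$-tensor $T$ with $\PR(T\oplus T)<2\PR(T)$?
\item What are the smallest partition ranks for which additivity fails in order four?
\end{itemize}

\end{document}
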